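\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of condensation for a self-attracting random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki and Yadin showed that a random walk of duration $t$ on $\Z^d$, penalised at inverse
temperature $\beta$ by the size of the boundary of its range, condenses on the scale
$(t/\beta)^{1/(d+1)}$. We give a short and elementary proof of their theorem, for all $d\ge2$ and
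all $\beta>0$. The main step is to show that a walk confined to a cube can be made to visit every
site of that cube at a cost of surface order. This is done by inserting loops into the path, one
dyadic scale at a time. It requires only the Markov property and the explicit eigenfunctions of a cube.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Fix $d\ge2$. Let $(X_t,t\ge0)$ be the continuous-time simple random walk on $\Z^d$ which jumps to each
neighbour at rate one. We write $\Pr_x$ for its law when $X_0=x$, and $\Pr=\Pr_0$. Its \emph{range}
is $R_t=\{X_s:0\le s\le t\}$. For $G\subset\Z^d$, let $\p G$ be the set of sites of $G$ with a
neighbour outside $G$, and let $\diam G$ be the Euclidean diameter of $G$. Given $\beta>0$,
Berestycki and Yadin \cite{BY} define a Gibbs measure $\mu_t$ on paths by
\begin{equation}\label{gibbs}
\frac{d\mu_t}{d\Pr}=\frac{e^{-\beta|\p R_t|}}{Z(t,\beta)},
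\qquad Z(t,\beta)=\E\big[e^{-\beta|\p R_t|}\big].
\end{equation}
This is a model of a polymer which avoids contact with the surrounding solvent. Note that the holes
of the range contribute to $\p R_t$. Our purpose is to give a simple proof of the main theorem of
\cite{BY}.

\begin{thm}[{\cite[Theorem 1.1]{BY}}]\label{T:main}
For every $\beta_0>0$ there are $c_1,c_2>0$, depending only on $d$ and $\beta_0$, such that the
following limits hold as $t/\beta\to\infty$, uniformly over $\beta\ge\beta_0$.
\begin{enumerate}
\item If $d=2$, then
$$
\mu_t\Big(c_1(t/\beta)^{1/3}\le\diam R_t\le c_2(t/\beta)^{1/3}\Big)\to1.
$$
\item If $d\ge3$, then
$$
\mu_t\Big(\diam R_t\ge c_1(t/\beta)^{1/(d+1)}\ \text{ and }\ |R_t|\le c_2(t/\beta)^{d/(d+1)}\Big)\to1.
$$
\end{enumerate}
\end{thm}

Thus $\beta$ may be fixed, or may vary with $t$ subject to $\beta_0\le\beta=o(t)$. We also recover
the stretched exponential error bounds of \cite{BY}; see Theorem \ref{T:main+}.

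\subsection{Related work}

As in Bolthausen's work \cite{Bol} on the walk penalised by $|R_t|$, the proof in \cite{BY} rests on
a lower bound for the partition function, and nearly all of the work goes into that bound. There it
is obtained by tilting the walk towards a specially designed profile of local times. The tilted walk
is then studied through its mixing time, effective resistances and concentration of local times, and
the Radon--Nikodym derivative is estimated by Taylor expansion. None of these steps is needed here.
We keep from \cite{BY} the short passage from the partition function to the theorem, by isoperimetry
and a confinement estimate.

Biskup and Procaccia \cite{BP} prove a shape theorem, as $t\to\infty$ and then $\beta\to\infty$, for
a planar model in which only the outer boundary is penalised. One of their estimates has the same
form as our Proposition \ref{P:cover}, but it concerns the range with its holes filled in, for $d=2$
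and large $\beta$. Covering by a confined or penalised walk is also studied by Asselah and Schapira
\cite{AS}, Berestycki and Cerf \cite{BC}, Ding, Fukushima, Sun and Xu \cite{DFSX}, and Bouchot
\cite{Bou}. Those results cover a fraction of a set, or the sites far from the boundary, whereas we
need to cover a cube right up to its boundary.

The ingredients of our argument are classical. The effect of a small hole on a Dirichlet eigenvalue
is an old subject (see e.g.\ \cite{RT}), and the sum of inverse gaps in Lemma \ref{L:hole} is
familiar from the spectral formula for mean hitting times \cite[Chapter 3]{AF}. Surgery on paths is
a common tool for such models (see e.g.\ \cite{DFSX}). The cubes in Section \ref{S:cover} form a
decomposition of Whitney type \cite{W}. What we contribute is the way these are combined. Everything
we use is proved below, apart from the Loomis--Whitney inequality.

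\subsection{Main ideas in the proof; organisation of the paper}

A walk whose range is a cube of radius $L$ has energy of order $\beta L^{d-1}$. Keeping the walk in
that cube has a cost of order $t/L^2$, where by \emph{cost} we mean minus the logarithm of the
probability. The two agree when $L$ is of order $(t/\beta)^{1/(d+1)}$. However, a confined walk is
repelled from the faces of the cube and leaves many holes near them. We must show that all the holes
can be filled at an additional cost $O(L^{d-1})$.

We fill them with loops. A loop which stays in a cube of radius $r$ and covers the concentric cube of
radius $r/2$ has cost $O(r^{d-2}\log^2r)$. Such a loop can be inserted into the path at any site
which the path visits, and the costs add up. The layer at distance of order $r$ from the boundary
needs $O((L/r)^{d-1})$ loops, which we attach to the layer covered just before. The total cost is
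therefore at most a constant times
$$
\sum_{r=2,4,8,\dots}(L/r)^{d-1}\,r^{d-2}\log^2r
=L^{d-1}\sum_{r=2,4,8,\dots}\frac{\log^2r}{r}=O(L^{d-1}).
$$
There is almost a full power of $r$ to spare in this sum, so crude estimates at each scale suffice.

Section \ref{S:loops} contains the estimates on loops. In Section \ref{S:proof} we carry out the
construction, bound the partition function and deduce the theorem.

\section{Estimates on loops}\label{S:loops}

Throughout, $C,C_1,C_2,\dots$ are positive constants depending only on $d$, and $C$ may change from
line to line. We use the cubes
$$
B_r=\{x\in\Z^d:\|x\|_\infty<r\},\qquad \bar B_r=\{x\in\Z^d:\|x\|_\infty\le r\}.
$$

\subsection{The spectrum of a cube}

The walk has generator $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For a finite set $D$, let $\Delta_D$
be the restriction of the matrix $\Delta$ to $D\times D$, and let $\lambda(D)$ be the smallest
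eigenvalue of $-\Delta_D$. The walk killed on leaving $D$ has transition matrix $e^{s\Delta_D}$,
whose operator norm on $\ell^2(D)$ is $e^{-s\lambda(D)}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{upper}
\Pr(R_s\subset D)\le|D|^{1/2}e^{-s\lambda(D)}.
\end{equation}
For an integer $r\ge1$, the matrix $-\Delta_{B_r}$ has the orthonormal eigenfunctions and eigenvalues
$$
\phi_k(x)=r^{-d/2}\prod_{i=1}^d\sin\frac{\pi k_i(x_i+r)}{2r},\qquad
\lambda_k=4\sum_{i=1}^d\sin^2\frac{\pi k_i}{4r},\qquad k\in\{1,\dots,2r-1\}^d.
$$
The smallest eigenvalue corresponds to $\one=(1,\dots,1)$. Using
$\sin^2u-\sin^2v=\sin(u+v)\sin(u-v)$, and $2u/\pi\le\sin u\le u$ on $[0,\pi/2]$, we find
\begin{equation}\label{gaps}
\frac d{r^2}\le\lambda(B_r)=\lambda_{\one}\le\frac{3d}{r^2},\qquad
\lambda_k-\lambda_{\one}\ge\frac{\|k\|_\infty^2-1}{r^2}.
\end{equation}
Finally, since $\phi_{\one}(0)^2=r^{-d}$,
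\begin{equation}\label{lower}
\Pr(X_s=0,\ R_s\subset B_r)=\sum_k\phi_k(0)^2e^{-s\lambda_k}\ge r^{-d}e^{-s\lambda(B_r)}.
\end{equation}

\subsection{A loop which covers a cube}

We first check that removing one site from the middle of a cube raises its principal eigenvalue by a
definite amount.

\begin{lem}\label{L:hole}
For every integer $r\ge2$ and every $y\in\bar B_{r/2}$,
$$
\lambda(B_r\setminus\{y\})-\lambda(B_r)\ge\frac1{C_1r^d\log r}.
$$
\end{lem}

\begin{proof}
Call the left hand side $\delta$. Take a normalised principal eigenfunction $g$ of
$B_r\setminus\{y\}$, set $g(y)=0$, and expand $g=\sum_ka_k\phi_k$. Then $\sum_ka_k^2=1$ and
$\delta=\sum_ka_k^2(\lambda_k-\lambda_{\one})$.

We have $\phi_{\one}(y)\ge(2r)^{-d/2}$, while $|\phi_k(y)|\le r^{-d/2}$ for all $k$. So the equation
$g(y)=0$ gives $|a_{\one}|\le2^{d/2}\sum_{k\ne\one}|a_k|$. By Cauchy--Schwarz,
$$
1\le\Big(\sum_k|a_k|\Big)^2\le C\Big(\sum_{k\ne\one}|a_k|\Big)^2
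\le C\delta\sum_{k\ne\one}\frac1{\lambda_k-\lambda_{\one}}.
$$
At most $dm^{d-1}$ indices $k$ have $\|k\|_\infty=m$. By \eqref{gaps}, the last sum is therefore at most
\[
r^2\sum_{m=2}^{2r-1}\frac{dm^{d-1}}{m^2-1}\le Cr^d\log r.\qedhere
\]
\end{proof}

\begin{lem}\label{L:loop}
For an integer $r\ge2$, let $s_r=(4d+1)C_1r^d\log^2r$. Then
$$
q_r:=\Pr\big(X_{s_r}=0,\ \bar B_{r/2}\subset R_{s_r}\subset B_r\big)\ge\exp(-Cr^{d-2}\log^2r).
$$
\end{lem}

\begin{proof}
Write $s=s_r$ and $\lambda=\lambda(B_r)$, and note that $|B_r|\le(2r)^d\le r^{2d}$. By \eqref{upper}
and Lemma \ref{L:hole}, every $y\in\bar B_{r/2}$ satisfies
$$
\Pr(R_s\subset B_r\setminus\{y\})\le r^d\,r^{-(4d+1)}e^{-s\lambda}.
$$
There are at most $r^{2d}$ such sites $y$. Subtracting these probabilities from \eqref{lower} leaves
$$
q_r\ge(r^{-d}-r^{-d-1})e^{-s\lambda}\ge r^{-d-1}e^{-s\lambda}.
$$
The result follows since $\lambda\le3d/r^2$.
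\end{proof}

\subsection{Inserting a loop}

Fix a set $S\subset\Z^d$. For $A\subset S$ and $u\ge0$, let
$$
p_u(A)=\Pr(A\subset R_u\subset S).
$$
The next lemma spares us from having to steer the walk from one loop to the next.

\begin{lem}\label{L:insert}
Let $A,D\subset S$, let $x\in A$ and let $u,s\ge0$. Then
$$
p_{u+s}(A\cup D)\ge q\,p_u(A),\qquad\text{where }\ q=\Pr_x(X_s=x,\ D\subset R_s\subset S).
$$
\end{lem}

\begin{proof}
We may assume $q>0$. Let $\tau$ be the hitting time of $x$, and let
$\Gamma=\{X_v:\tau\le v\le\tau+s\}$. Let $\cL$ be the event that $\tau<\infty$, $X_{\tau+s}=x$ and
$D\subset\Gamma\subset S$. On $\cL$, remove this loop from the path: put $Y_v=X_v$ for $v\le\tau$
and $Y_v=X_{v+s}$ for $v>\tau$.

Apply the strong Markov property at $\tau$ and at $\tau+s$. It shows that
$\Pr(\cL)=q\,\Pr(\tau<\infty)$. It also shows that, given $\cL$, the path $Y$ is a walk conditioned to
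hit $x$ and stopped there, followed by an independent walk from $x$. This is the law of $X$ given
$\tau<\infty$. As $x\in A$, the event $A\subset R_u$ forces $\tau\le u$, and so
$$
\Pr\big(\cL,\ A\subset Y[0,u]\subset S\big)=q\,p_u(A).
$$
On the event on the left we have $\tau\le u$. Hence $R_{u+s}=Y[0,u]\cup\Gamma$, and this set contains
$A\cup D$ and is contained in $S$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Lower bound on the partition function}\label{S:cover}

\begin{prop}\label{P:cover}
If $L\ge2$ is a power of $2$ and $t\ge C_2L^d\log^2L$, then
$$
\Pr(R_t=B_L)\ge\exp\big(-t\lambda(B_L)-CL^{d-1}\big).
$$
\end{prop}

\begin{proof}
Take $S=B_L$. For $r\in\{L,L/2,\dots,2\}$, the loops of scale $r$ will be attached at the sites of
$$
\cX_r=\{x\in r\Z^d:\|x\|_\infty=L-r\},\qquad |\cX_r|\le2d\,(2L/r)^{d-1}.
$$
We have $x+B_r\subset S$ for all $x\in\cX_r$. Moreover,
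\begin{equation}\label{layer}
\bar B_{L-r/2}=\bar B_{L-r}\cup\bigcup_{x\in\cX_r}(x+\bar B_{r/2}).
\end{equation}
Indeed, the right hand side is clearly contained in the left. Conversely, if
$L-r<\|y\|_\infty\le L-r/2$, round each coordinate of $y$ to the nearest multiple of $r$, breaking
ties towards $0$. This gives a site $x\in\cX_r$ with $\|y-x\|_\infty\le r/2$.

Since $\cX_r\subset\bar B_{L-r}$, we may start from $A=\bar B_{L-r}$ and apply Lemma \ref{L:insert}
once for each $x\in\cX_r$, with $D=x+\bar B_{r/2}$ and $s=s_r$. Each time $q\ge q_r$, by translation
invariance. In view of \eqref{layer}, we get for all $u\ge0$
\begin{equation}\label{step}
p_{u+|\cX_r|s_r}(\bar B_{L-r/2})\ge q_r^{|\cX_r|}\,p_u(\bar B_{L-r}).
\end{equation}
The total duration of all the loops is
$$
T=\sum_r|\cX_r|s_r\le CL^{d-1}\sum_rr\log^2r\le C_2L^d\log^2L,
$$
which defines $C_2$, so that $T\le t$. By Lemma \ref{L:loop}, their total cost is
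$$
\sum_r|\cX_r|\log(1/q_r)\le CL^{d-1}\sum_{j\ge1}j^22^{-j}\le CL^{d-1}.
$$
Now use \eqref{step} for $r=L,L/2,\dots,2$ in turn. This takes us from $\bar B_0=\{0\}$ to
$\bar B_{L-1}=S$, and gives
$$
\Pr(R_t=S)=p_t(S)\ge e^{-CL^{d-1}}p_{t-T}(\{0\})\ge e^{-CL^{d-1}}L^{-d}e^{-t\lambda(B_L)},
$$
where the last step is \eqref{lower}. The factor $L^{-d}$ can be absorbed into the constant $C$.
\end{proof}

From now on we fix $\beta_0>0$, assume $\beta\ge\beta_0$, and write
$$
\ell=(t/\beta)^{1/(d+1)},\qquad F=\beta\ell^{d-1}=t/\ell^2=t^{1-2/(d+1)}\beta^{2/(d+1)}.
$$
By ``$\ell$ large'' we mean that $\ell$ exceeds a constant depending only on $d$ and $\beta_0$.

\begin{prop}\label{P:Z}
There is $\gamma=\gamma(d,\beta_0)>0$ such that $Z(t,\beta)\ge e^{-\gamma F}$ for $\ell$ large.
\end{prop}

\begin{proof}
Let $L$ be the power of $2$ with $\ell\le L<2\ell$. Since $t\ge\beta_0(L/2)^{d+1}$, Proposition
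\ref{P:cover} applies for $\ell$ large. Also $Z(t,\beta)\ge e^{-\beta|\p B_L|}\,\Pr(R_t=B_L)$. Hence,
using \eqref{gaps},
\[
-\log Z(t,\beta)\le2d\beta(2L)^{d-1}+3d\,t/L^2+CL^{d-1}\le C(1+1/\beta_0)F.\qedhere
\]
\end{proof}

\subsection{Discrete isoperimetry}

\begin{lem}\label{L:iso}
Every finite nonempty $G\subset\Z^d$ satisfies $|G|\le|\p G|^{d/(d-1)}$. If $d=2$ and $G$ is connected,
then also $\diam G\le\sqrt2\,|\p G|$.
\end{lem}

\begin{proof}
Let $G_i\subset\Z^{d-1}$ be the image of $G$ when the $i$th coordinate is deleted. On any line in
direction $i$ which meets $G$, the last site of $G$ belongs to $\p G$. Thus $|G_i|\le|\p G|$. The first
claim now follows from the Loomis--Whitney inequality \cite{LW}, which says that
$|G|^{d-1}\le\prod_{i=1}^d|G_i|$. If $d=2$ and $G$ is connected, then $G_1$ and $G_2$ are intervals,
so $G$ lies in a square of side $|\p G|$.
\end{proof}

\subsection{Proof of condensation}

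Since $F\ge\beta_0\ell^{d-1}\to\infty$ as $t/\beta\to\infty$, Theorem \ref{T:main} is contained in
the following quantitative form, which corresponds to \cite[Theorem 3.8]{BY}.

\begin{thm}\label{T:main+}
Let $d\ge2$ and let $\gamma$ be as in Proposition \ref{P:Z}. For $\ell$ large, with
$\mu_t$-probability at least $1-2e^{-\gamma F}$,
$$
\diam R_t\ge\frac{\ell}{\sqrt{2\gamma}},\qquad |R_t|\le(2\gamma)^{d/(d-1)}\ell^d,\qquad
\text{and, if $d=2$,}\quad\diam R_t\le3\gamma\ell.
$$
\end{thm}

\begin{proof}
By \eqref{gibbs} and Proposition \ref{P:Z},
$$
\mu_t\big(|\p R_t|>2\gamma\ell^{d-1}\big)\le e^{-2\gamma F}/Z(t,\beta)\le e^{-\gamma F}.
$$
Outside this event both upper bounds hold by Lemma \ref{L:iso}, as $R_t$ is connected.

For the lower bound, let $r=\lceil\ell/\sqrt{2\gamma}\,\rceil$. For $\ell$ large we have
$|B_r|^{1/2}\le e^{\gamma F}$ and $r^2\le2\ell^2/(3\gamma)$. The latter gives
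$t\lambda(B_r)\ge2t/r^2\ge3\gamma F$ by \eqref{gaps}. Since $0\in R_t$, a range of diameter less than
$r$ is contained in $B_r$. So, by \eqref{upper} and Proposition \ref{P:Z},
\[
\mu_t(\diam R_t<r)\le\frac{\Pr(R_t\subset B_r)}{Z(t,\beta)}
\le e^{\gamma F}e^{-3\gamma F}e^{\gamma F}=e^{-\gamma F}.\qedhere
\]
\end{proof}

\section{Open problems}

We have considered only the measure \eqref{gibbs}, and not the two variants involving local times
which are also discussed in \cite{BY}. It is conjectured there that $\diam R_t$ is of order $\ell$
for $d\ge3$ as well, and that the rescaled range has a limit shape. Our argument does not settle
either conjecture. It does suggest a question related to the second. Fix $\beta$ and let
$t=\beta L^{d+1}$. By Proposition \ref{P:cover} and \eqref{upper}, the quantity
$$
-\frac1{L^{d-1}}\log\Big(e^{t\lambda(B_L)}\,\Pr(R_t=B_L)\Big)
$$
stays bounded as $L\to\infty$ along powers of $2$. Does it converge? A limit would play the role of a
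surface tension for a flat face of the range.

\begin{thebibliography}{99}

\bibitem{AF} D.~Aldous and J.~A.~Fill.
\emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{AS} A.~Asselah and B.~Schapira.
Moderate deviations for the range of a transient random walk: path concentration. arXiv:1601.03957.

\bibitem{BC} N.~Berestycki and R.~Cerf.
The random walk penalised by its range in dimensions $d\ge3$. arXiv:1811.04700.

\bibitem{BY} N.~Berestycki and A.~Yadin.
Condensation of a self-attracting random walk.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 835--861. arXiv:1305.0139.

\bibitem{BP} M.~Biskup and E.~B.~Procaccia.
Eigenvalue vs perimeter in a shape theorem for self-interacting random walks. arXiv:1603.03817.

\bibitem{Bol} E.~Bolthausen.
Localization of a two-dimensional random walk with an attractive path interaction.
\emph{Ann. Probab.} 22 (1994), 875--918.

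\bibitem{Bou} N.~Bouchot.
Covering of an inner subset by the confined random walk. arXiv:2511.08817.

\bibitem{DFSX} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu.
Geometry of the random walk range conditioned on survival among Bernoulli obstacles. arXiv:1806.08319.

\bibitem{LW} L.~H.~Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{RT} J.~Rauch and M.~Taylor.
Potential and scattering theory on wildly perturbed domains.
\emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{W} H.~Whitney.
Analytic extensions of differentiable functions defined in closed sets.
\emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\end{thebibliography}

\end{document}
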